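\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}

\title[Enumeration and growth of admissible sets by almost periods]
{Enumeration and growth of admissible sets\\by almost periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A set of positive integers is called admissible when no integer is the
sum of two of its subsets of different sizes. Wang and Yang showed that
$\{1,\ldots,N\}$ has $\exp((\pi\sqrt{2/3}+o(1))\sqrt N)$ admissible
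subsets. If up to $h$ sizes are allowed for each sum, they showed that
the logarithm of the count has order $\min\{N,\sqrt{hN}\}$, and that an
infinite set has counting function $o(\sqrt x)$. Their arguments depend
on a counting theorem of Campos and an inverse theorem of Carpenter,
Defant and Kravitz. We give short elementary proofs of all three
results. Both upper bounds for the count follow from one inequality,
obtained by a greedy selection, a walk in the plane and an average over
translates. The method also yields the error term $O(N^{1/4}\log N)$ in
the exponent, and the logarithmic asymptotic $\pi\sqrt{2hN/3}$
throughout the range $h=o(N)$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N$ is the set of positive integers, $[N]=\{1,\ldots,N\}$,
and $\log$ is the natural logarithm. Constants implied by $O$ and
$\asymp$ are absolute. For a finite set $U$ of integers, $\Sigma U$
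denotes the sum of its elements, with $\Sigma\varnothing=0$.

For $A\subseteq\N$, put $A(x)=\abs{A\cap[1,x]}$ and
\[
 \q(A)=\sup_{s\in\Z}\
 \#\{\abs U:U\subseteq A\text{ finite},\ \Sigma U=s\}.
\]
The set $A$ is \emph{admissible} if $\q(A)=1$. Passing to a subset
cannot increase $\q$. In the notation of \cite{WY2026}, the quantities
to be estimated are
\[
\begin{aligned}
 Q_h(N)&=\#\{A\subseteq[N]:\q(A)\le h\},& a(N)&=Q_1(N)-1,\\
 b_h(N)&=\#\{A\subseteq[N]:\q(A)\le h,\ N\in A\},& b(N)&=b_1(N).
\end{aligned}
\]

Admissible sets go back to Erd\H{o}s \cite{Erdos1962} and Straus
\cite{Straus1966}. Their largest possible size in $[N]$ was determined
for large $N$ by Deshouillers and Freiman \cite{DF1999}. Erd\H{o}s,
Nicolas and S\'ark\"ozy \cite{ENS1991} conjectured that
$\log a(N)\asymp\sqrt N$, and that $\liminf A(x)/\sqrt x=0$ for
infinite admissible $A$. Nicolas \cite{Nicolas1999} proved that $b(N)$
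is at least the partition number $p(N)$, and predicted that the two have
asymptotically equal logarithms. All three conjectures were settled by
Wang and Yang \cite[Theorems~1.1--1.3]{WY2026}. We reprove their three
theorems, the first two in stronger forms.

\begin{theorem}\label{thm:count}
For an absolute constant $c$ and all $h,N\in\N$,
\[
 2^{\min\{N,\sqrt{hN}\}}\le Q_h(N)
 \le\exp\!\bigl(c\min\{N,\sqrt{hN}\}\bigr).
\]
In particular, $Q_h(N)=2^N$ for $h\ge N$.
\end{theorem}

The upper bound in \cite{WY2026} comes from splitting a set into blocks
with small sumset and counting each block by a theorem of Campos
\cite{Campos2020}. Here it is a special case of
Proposition~\ref{prop:upper}, which also gives the leading constant.

\begin{theorem}\label{thm:sharp}
For all integers $1\le h\le N$,
\begin{align}
 \log Q_h(N)&\le\pi\sqrt{\frac{2hN}3}
       +O\bigl((hN)^{1/4}\log(N+1)\bigr),\label{eq:sharp-upper}\\
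 \log b_h(N)&\ge\pi\sqrt{\frac{2hN}3}
       -O\Bigl(h\log\frac{2N}h\Bigr).\label{eq:sharp-lower}
\end{align}
Hence $\log b_h(N)\sim\log Q_h(N)\sim\pi\sqrt{2hN/3}$ as $N\to\infty$
with $h=o(N)$. In particular,
\[
 \log b(N)\sim\log a(N)\sim\log Q_1(N)\sim\pi\sqrt{\frac{2N}3}.
\]
\end{theorem}

Wang and Yang obtained the last display, with no rate of convergence.
Their proof combines the block count with the inverse theorem of
Carpenter, Defant and Kravitz \cite{CDK2026}, which in turn uses the
Freiman--Ruzsa theorem. It then constructs a long progression of
restricted sums and reduces to the enumeration in \cite{Nicolas1999}.
None of these steps is needed below. We quote only the
Hardy--Ramanujan estimate for partitions into distinct parts, and only
for the lower bound \eqref{eq:sharp-lower}.

\begin{theorem}\label{thm:infinite}
Every infinite $A\subseteq\N$ with $\q(A)<\infty$ satisfies
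$A(x)=o(\sqrt x)$ as $x\to\infty$.
\end{theorem}

This too was deduced in \cite{WY2026} from the inverse theorem. We
replace that theorem by the pigeonhole principle. The exact formula for
a family of odd sets in \cite[Theorem~1.4]{WY2026} is independent of
these results and is not treated here. Nor do we decide whether
$b(N)\sim p(N)$.

From \cite{WY2026} we take the planar set
\[
 S(A)=\{(\Sigma U,\abs U):U\subseteq A\}\subseteq\Z^2
 \qquad(A\text{ finite})
\]
and the use of the linear form $(x,j)\mapsto x-uj$ on it. Given
$A\subseteq[N]$ with $\q(A)\le h$, we choose a small $F\subseteq A$
such that $(b,1)$ is an almost period of $S(F)$ for every other element
$b$ of $A$. We list in increasing order \emph{all} $c\in[N]$ for which
$(c,1)$ is such an almost period, and record each $b$ by its rank in
this list. The main point is that the distances of these ranks from a
suitable centre add up to little more than $hN$. The ranks are
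therefore described by two partitions into distinct parts. No
arithmetic information about the list is required.

The count has a close precedent in work of Nguyen and Vu \cite{NV2009}.
They proved that $\exp((\pi\sqrt{2/3}+o(1))\sqrt p)$ sets of residues
modulo a prime $p$ have subset sums that miss some residue. They also
discard a small set and encode the rest by two partitions, but obtain
the encoding from a dilation supplied by a structure theorem. Our ranks
take the place of that dilation, and our lower-bound construction
adapts theirs. The function $f_Y$ below, its subadditivity, and the
greedy enlargement of a set of subset sums come from Erd\H{o}s and
Heilbronn \cite{EH1964} and Olson \cite{Olson1968}. Counting by means
of a small subset that determines a container for the rest is the
method of Kleitman and Winston \cite{KW1982}. The signs in our walk are
chosen as in Riemann's rearrangement theorem.

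The bound on the ranks is established in Section~\ref{sec:ranks}.
Sections~\ref{sec:enumeration} and~\ref{sec:sharp} deduce
Theorems~\ref{thm:count} and~\ref{thm:sharp}.
Section~\ref{sec:infinite} contains the proof of
Theorem~\ref{thm:infinite}.

\section{Almost periods and their ranks}\label{sec:ranks}

Write $\hat a=(a,1)$. For finite $A$, the condition $\q(A)\le h$ says
that each vertical line contains at most $h$ points of $S(A)$. For
disjoint finite sets $F$ and $B$,
\begin{equation}\label{eq:union}
 S(F\cup B)=S(F)+S(B).
\end{equation}
For a finite nonempty $Y\subseteq\Z^2$ and $v\in\Z^2$, define
\[
 f_Y(v)=\frac{\#\{y\in Y:y+v\notin Y\}}{\abs Y}
       =\frac{\abs{(Y+v)\mathbin{\triangle}Y}}{2\abs Y}.
\]
The size of the symmetric difference is a translation-invariant metric
on finite sets. Hence
\begin{equation}\label{eq:subadditive}
 f_Y(-v)=f_Y(v),\qquad f_Y(v+v')\le f_Y(v)+f_Y(v').
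\end{equation}
Directly from the definition,
\begin{equation}\label{eq:growth}
 \abs{Y\cup(Y+v)}=(1+f_Y(v))\abs Y.
\end{equation}

Fix $N\in\N$ and $0<\eps\le1/4$. For $F\subseteq[N]$, let
\[
 C_F=\{c\in[N]:f_{S(F)}(\hat c)\le\eps\}.
\]
The \emph{rank} of an element $c$ in a set $C\subseteq[N]$ is
$C(c)=\abs{C\cap[1,c]}$.

\begin{lemma}\label{lem:greedy}
Every $A\subseteq[N]$ has a subset $F$ with
$\abs F\le6\eps^{-1}\log(N+1)$ and $A\setminus F\subseteq C_F$.
\end{lemma}

\begin{proof}
We build $F$ greedily, starting from the empty set. As long as some
element of $A\setminus F$ lies outside $C_F$, adjoin one such element
to $F$. By \eqref{eq:union} and \eqref{eq:growth}, each step multiplies
$\abs{S(F)}$ by more than $1+\eps$. Since
$S(F)\subseteq[0,N^2]\times[0,N]$, the final set satisfies
$(1+\eps)^{\abs F}\le(N+1)^3$. Now use $\log(1+\eps)\ge\eps/2$.
\end{proof}

The next lemma turns differences of ranks into distinct points of a
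vertical strip of width $N$.

\begin{lemma}\label{lem:walk}
Let $\varnothing\ne B\subseteq C\subseteq[N]$. There are $u\in B$,
$w\in\Z^2$ and $Z\subseteq[N]\times\Z$ such that
\[
 \abs Z=\sum_{b\in B}\abs{C(b)-C(u)},\qquad
 w+Z\subseteq S(B)+\{\hat c,\ -\hat c,\ \hat u-\hat c:c\in C\}.
\]
\end{lemma}

\begin{proof}
We first define a walk $w_0,\ldots,w_k$, where $k=\abs B$, that uses
each element of $B$ once. Write $w_i=(x_i,j_i)$ and start at
$w_0=(0,0)$. At step $i$:
\begin{itemize}
\item if $x_{i-1}\le0$, take the largest unused $b_i\in B$ and put
$w_i=w_{i-1}+\hat b_i$;
\item if $x_{i-1}>0$, take the smallest unused $b_i\in B$ and put
$w_i=w_{i-1}-\hat b_i$.
\end{itemize}
Let $u=b_k$. This element is available at every step, so each added
element is at least $u$ and each subtracted element is at most $u$.
Induction on $i$ gives $-u<x_i\le N$: an addition sends $(-u,0]$ into
$(0,N]$, and a subtraction sends $(0,N]$ into $(-u,N]$. Let $w$ be the
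sum of $\hat b$ over all subtracted elements $b$. Then $w+w_i\in S(B)$,
because it corresponds to the elements added up to step $i$ together
with those subtracted after step $i$.

We next place points along each step. If step $i$ is an addition, take
the points
\[
 w_{i-1}+\hat c\qquad(c\in C,\ u<c\le b_i).
\]
Their first coordinates lie in $(0,N]$. If it is a subtraction, take
\[
 w_{i-1}-\hat c\qquad(c\in C,\ b_i\le c<u).
\]
These have first coordinates in $(-u,N]$, and we add $\hat u$ to those
whose first coordinate is not positive. The set $Z$ of all resulting
points lies in $[N]\times\Z$ and satisfies the stated inclusion. Since
$u,b_i\in C$, step $i$ uses exactly $\abs{C(b_i)-C(u)}$ values of $c$.

It remains to see that the points are distinct. The form
$\phi(x,j)=x-uj$ satisfies $\phi(\hat c)=c-u$ and $\phi(\hat u)=0$.
Thus $\phi(w_i)=\phi(w_{i-1})+\abs{b_i-u}$ for both kinds of step, and
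at the point attached to $i$ and $c$ the value of $\phi$ is
\[
 \phi(w_{i-1})+\abs{c-u}\in\bigl(\phi(w_{i-1}),\phi(w_i)\bigr].
\]
These intervals are pairwise disjoint, and within one step different
$c$ give different values.
\end{proof}

\begin{proposition}\label{prop:ranks}
Let $F\subsetneq A\subseteq[N]$, with $\q(A)\le h$ and
$B=A\setminus F\subseteq C_F$. Then some $u\in B$ satisfies
\[
 \sum_{b\in B}\abs{C_F(b)-C_F(u)}\le\frac{hN}{1-2\eps}.
\]
\end{proposition}

\begin{proof}
We show that a translate of the set in Lemma~\ref{lem:walk} lies mostly
inside $S(A)$. Take $u,w,Z$ from that lemma with $C=C_F$, and let
$Y=S(F)$. For each $z\in Z$ we can write $w+z=s+v$, where $s\in S(B)$
and, by \eqref{eq:subadditive}, $f_Y(v)\le2\eps$. Consequently
\[
 y+w+z=(y+v)+s\in Y+S(B)=S(A)
\]
for at least $(1-2\eps)\abs Y$ points $y\in Y$. Averaging over $y$, we
find a translate $y+w+Z$ with at least $(1-2\eps)\abs Z$ points in
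$S(A)$. It is covered by $N$ vertical lines, so
$(1-2\eps)\abs Z\le hN$.
\end{proof}

\section{The uniform count}\label{sec:enumeration}

We begin with the standard generating-function bound for pairs of
partitions into distinct parts.

\begin{lemma}\label{lem:partitions}
For $M>0$, at most $\exp(\pi\sqrt{2M/3})$ finite sets
$D\subseteq\Z\setminus\{0\}$ satisfy $\sum_{d\in D}\abs d\le M$.
\end{lemma}

\begin{proof}
For every $t>0$, the number of these sets is at most
\[
 e^{tM}\prod_{n\ge1}(1+e^{-tn})^2
 \le\exp\!\left(tM+2\int_0^\infty\log(1+e^{-tx})\,dx\right)
 =\exp\!\left(tM+\frac{\pi^2}{6t}\right).
\]
Take $t=\pi/\sqrt{6M}$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $h,N\in\N$ and $0<\eps\le1/4$,
\[
 \log Q_h(N)\le(1+2\eps)\,\pi\sqrt{\frac{2hN}3}
               +\frac7\eps\log^2(N+1).
\]
\end{proposition}

\begin{proof}
We encode each $A\subseteq[N]$ with $\q(A)\le h$. Put
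$K=6\eps^{-1}\log(N+1)$ and $M=hN/(1-2\eps)$. First record a set $F$
given by Lemma~\ref{lem:greedy}, in one of at most $(N+1)^K$ ways. If
$A\ne F$, also record the element $u$ of Proposition~\ref{prop:ranks}
and the set
\[
 D=\{C_F(b)-C_F(u):b\in A\setminus F,\ b\ne u\}.
\]
The record determines $A$, since $F$ determines $C_F$ and an element of
$C_F$ is determined by its rank. By Proposition~\ref{prop:ranks}, the
set $D$ is among those counted in Lemma~\ref{lem:partitions}. Therefore
\[
 Q_h(N)\le(N+1)^K\bigl(1+Ne^{\pi\sqrt{2M/3}}\bigr)
       \le(N+1)^{K+1}e^{\pi\sqrt{2M/3}}.
\]
Finally, $K+1\le7\eps^{-1}\log(N+1)$ and
$(1-2\eps)^{-1/2}\le1+2\eps$ for $0<\eps\le1/4$.
\end{proof}

One criterion supplies the lower bounds in this section and the next.

\begin{lemma}\label{lem:criterion}
If $A\subseteq\N$ is finite and $\sum_{a\in A}\abs{a-u}<hu$ for some
$u\in\N$, then $\q(A)\le h$.
\end{lemma}

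\begin{proof}
Suppose that $U,V\subseteq A$ have the same sum. Then
\[
 u(\abs V-\abs U)=\sum_{a\in U}(a-u)-\sum_{a\in V}(a-u)
 \le\sum_{a\in A}\abs{a-u}<hu.
\]
Thus any two sizes belonging to one sum differ by at most $h-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For the upper bound, take $\eps=1/4$ in Proposition~\ref{prop:upper}.
Since
\begin{equation}\label{eq:log}
 \log(N+1)\le4\log(1+N^{1/4})\le4N^{1/4},
\end{equation}
we obtain $\log Q_h(N)=O(\sqrt{hN})$. Also $Q_h(N)\le2^N$.

For the lower bound, let $I$ consist of the
$\ell=\min\{N,\lceil\sqrt{hN}\,\rceil\}$ largest elements of $[N]$. We
have $\sum_{a\in I}\abs{a-N}=\ell(\ell-1)/2<hN$. By
Lemma~\ref{lem:criterion}, all $2^\ell$ subsets of $I$ are counted by
$Q_h(N)$.
\end{proof}

\section{The leading constant}\label{sec:sharp}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Apply Proposition~\ref{prop:upper} with
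\[
 \eps=\frac{\log(N+1)}{16(hN)^{1/4}},
\]
which is at most $1/4$ by \eqref{eq:log}. Both error terms are then
$O((hN)^{1/4}\log(N+1))$.
\end{proof}

For $h=1$, the lower bound already follows from Nicolas's inequality
$b(N)\ge p(N)$. We give a direct construction valid for every $h\le N$.
Let $p^*(n)$ be the number of sets of positive integers with sum $n$.
The formula $p^*(n)\sim e^{\pi\sqrt{n/3}}/(4\cdot3^{1/4}n^{3/4})$ of
Hardy and Ramanujan \cite{HR1918} implies
\begin{equation}\label{eq:HR}
 \log p^*(n)=\pi\sqrt{n/3}+O(\log(n+2))\qquad(n\ge0).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
We first remove the large parts from a partition. Let
$n=\lfloor(hN-1)/2\rfloor$. From each set of positive integers with sum
$n$, delete the $h$ largest elements, or all elements if there are
fewer than $h$. Let $\mathcal P$ be the family of sets that remain.
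Writing $m(P)=\max(P\cup\{0\})$, we have
\begin{equation}\label{eq:truncated}
 \Sigma P+h\,m(P)\le n<\frac{hN}2\qquad(P\in\mathcal P).
\end{equation}
There are $\binom ni$ ordered $i$-tuples of positive integers with sum
at most $n$, and hence at most $n^i/(i!)^2$ such $i$-element sets.
Since $n\le h^2(N/h)$ and $N/h\ge1$, the number of possible deleted
sets is at most
\[
 \sum_{i=0}^h\frac{n^i}{(i!)^2}
 \le\left(\frac Nh\right)^{\!h}
    \Biggl(\sum_{i\ge0}\frac{h^i}{i!}\Biggr)^{\!2}
 =\left(\frac{e^2N}h\right)^{\!h}.
\]
It follows that $\abs{\mathcal P}\ge p^*(n)(e^2N/h)^{-h}$.

We now put two members of $\mathcal P$ on opposite sides of a centre.
For $P,P'\in\mathcal P$, let
\[
 u=N-m(P),\qquad A=(u-P')\cup\{u\}\cup(u+P).
\]
By \eqref{eq:truncated}, both $m(P)$ and $m(P')$ are less than $N/2$.
So $A\subseteq[N]$ and $N\in A$. The same inequality gives
\[
 \sum_{a\in A}\abs{a-u}=\Sigma P+\Sigma P'<hN-h\,m(P)=hu,
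\]
whence $\q(A)\le h$ by Lemma~\ref{lem:criterion}. As $A$ and $u$
determine $P$ and $P'$, we get $b_h(N)\ge\abs{\mathcal P}^2/N$. By
\eqref{eq:HR},
\[
 \log b_h(N)\ge\pi\sqrt{\frac{2hN}3}-2h\log\frac{e^2N}h-O(\log(2N)).
\]
This proves \eqref{eq:sharp-lower}, because
$\log(2N)\le\log(2N/h)+h=O(h\log(2N/h))$.

When $N\to\infty$ and $h=o(N)$, the errors in \eqref{eq:sharp-upper}
and \eqref{eq:sharp-lower} are both $o(\sqrt{hN})$. The remaining
assertions follow from $b_h(N)\le Q_h(N)$ and
$b(N)\le a(N)\le Q_1(N)$.
\end{proof}

\section{Growth of infinite sets}\label{sec:infinite}

We show that each scale at which $A$ has order $\sqrt N$ elements
enlarges the set of recorded subset sums by a fixed factor. Below,
$nS(B)$ denotes the sumset $S(B)+\cdots+S(B)$ with $n$ terms.

\begin{lemma}\label{lem:area}
If $B\subseteq\N$ has $k\ge2$ elements, then
$\abs{nS(B)}\ge1+n^2k^3/8$ for every $n\in\N$.
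\end{lemma}

\begin{proof}
We count by rows, using a classical bound also employed in
\cite{WY2026}: the set $X_j$ of sums of $j$-element subsets of $B$ has
more than $g_j=j(k-j)$ elements. Indeed, one passes from the $j$
smallest elements to the $j$ largest in $g_j$ moves, each of which
replaces a chosen element by its unchosen successor in $B$ and so
increases the sum.

For $0\le j<k$ and $0\le i<n$, the row of $nS(B)$ at height $nj+i$
contains the sum of $n-i$ copies of $X_j$ and $i$ copies of $X_{j+1}$.
Finite nonempty sets of integers satisfy
$\abs{X+X'}\ge\abs X+\abs{X'}-1$, so this row has at least
$1+(n-i)g_j+ig_{j+1}$ points. Summing over $i$ and $j$, with
$g_0=g_k=0$, gives
\[
 \abs{nS(B)}\ge nk+n^2\sum_{j=0}^kg_j
 =nk+\frac{n^2(k^3-k)}6\ge1+\frac{n^2k^3}8.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:expansion}
For $h\in\N$ and $\delta>0$ there is $\eta=\eta(h,\delta)>0$ with the
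following property. Let $B\subseteq[N]$ have
$k\ge\max\{2,\delta\sqrt N\}$ elements, and let $Y\subseteq\Z^2$ be a
finite nonempty set with at most $h$ points on each vertical line. Then
$\abs{Y+S(B)}\ge(1+\eta)\abs Y$.
\end{lemma}

\begin{proof}
We look for a point of $S(B)$ that is not an almost period of $Y$. Let
$n=\lceil8(h+1)/\delta^2\rceil$ and $\eta=1/((h+1)n)$. The nonzero
points of $nS(B)$ have first coordinates in $[nkN]$. By
Lemma~\ref{lem:area}, some vertical line contains at least
$nk^2/(8N)\ge h+1$ of them. Choose distinct points $v_0,\ldots,v_h$ of
$nS(B)$ on this line.

For no $y\in Y$ can all the points $y+v_i$ belong to $Y$. Hence
$\sum_if_Y(v_i)\ge1$, and some $f_Y(v_i)$ is at least $1/(h+1)$. This
$v_i$ is a sum of $n$ points of $S(B)$, and by \eqref{eq:subadditive}
one of them, say $v$, has $f_Y(v)\ge\eta$. Since
$Y+S(B)\supseteq Y\cup(Y+v)$, the claim follows from \eqref{eq:growth}.
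\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We first cut $A$ into dense blocks. Let $h=\q(A)$. If the theorem
fails, there is $\delta>0$ such that $A(N)\ge2\delta\sqrt N$ for
infinitely many $N\in\N$. Put $N_0=0$, and choose $N_1<N_2<\cdots$
among these integers with $A(N_i)\ge2A(N_{i-1})+2$. The disjoint sets
$B_i=A\cap(N_{i-1},N_i]$ have sizes
\[
 k_i\ge\tfrac12A(N_i)+1\ge\max\{2,\delta\sqrt{N_i}\}.
\]

We then estimate $\abs{S(A\cap[N_m])}$ in two ways. Start from
$S(B_m)$, which has more than $k_m^3/8$ points by Lemma~\ref{lem:area},
and adjoin $B_{m-1},\ldots,B_1$ in turn. By \eqref{eq:union},
Lemma~\ref{lem:expansion} applies at each step. On the other hand, the
nonzero points of $S(A\cap[N_m])$ have first coordinates in
$[2k_mN_m]$, with at most $h$ points on each vertical line. Thus
\[
 (1+\eta)^{m-1}\frac{k_m^3}8\le\abs{S(A\cap[N_m])}
 \le1+2hk_mN_m\le\frac{3hk_m^3}{\delta^2}.
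\]
So $(1+\eta)^{m-1}\le24h/\delta^2$ for every $m$, which is impossible.
\end{proof}

\end{document}
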